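\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Activation Law for the Static Hall Conductivity\\
of Interacting Quantum Hall Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading thermal correction to the static (St\v{r}eda) Hall conductivity of a pure, weakly interacting electron gas with $N$ filled Landau levels. We prove that $\sigma_H=(e^2/h)[N-({\cal M}/T)e^{-\Delta/2T}]$, up to a remainder with nearly twice the activation energy. Here $\Delta=E_+-E_-$ and ${\cal M}=B\,\partial_B(E_++E_-)$, where $E_\pm$ are the exact energies for adding and removing one electron. The law holds in the thermodynamic limit, to all orders in a smooth screened interaction, and with all Landau levels retained. Interactions change both the exponent and the prefactor of the known one-loop result.
\end{abstract}

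\maketitle

The integer that labels a quantum Hall (QH) state can be read in several ways. It is a Chern number \cite{tknn}, it is the slope of the density as a function of the magnetic field \cite{streda}, and it is the coefficient of an induced Chern-Simons (CS) term that higher loops leave untouched \cite{ch}. All of these statements refer to the ground state. At a temperature $T>0$ the slope departs from the integer, and one would like to know by exactly how much.

For a pure system with $N$ filled Landau levels (LL), Mandal, Ramaswamy and Ravishankar \cite{mrr} computed the static CS coefficient at one loop. They found
\begin{equation}
\sigma_H\simeq\frac{e^2}{2\pi}N\left[1-4\,\frac{T_0}{T}\,e^{-T_0/T}\right],\qquad T_0=\frac{\omega_c}{2},
\label{old}
\end{equation}
which supplies a prefactor for the estimate of Bellissard et al.\ \cite{bes}. They traced the effect to the degeneracy enforced by magnetic translations. They also argued from the Coleman-Hill theorem that short-range interactions do not alter it. That step is open to doubt, since the CS coefficient of thermal QED$_3$ is now known to have a two-loop correction \cite{bdfr}.

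Later rigorous work has concentrated on the quantization itself. For interacting lattice fermions, quantization at $T=0$ \cite{hm,gmp,butterfly} and stability of the gap \cite{drs} are established. In the continuum, free electrons are understood at $T>0$ \cite{cnp}. Cornean et al.\ \cite{cgmt} have recently constructed the weakly interacting Hartree-Fock state and shown that its slope at $T=0$ is $N$. It has long been expected that a cold gapped system behaves as a dilute gas of quasiparticles \cite{dmb,luscher}, and Hartree-Fock thermodynamics \cite{mol} fits this picture. We know of no controlled derivation, however, of the exponent and prefactor that replace those of Eq.~(\ref{old}) in the full many-body problem. The effect is exponentially small, and each order of perturbation theory multiplies it by a further power of $1/T$.

We give such a derivation here. First we show that the partition function has no Yang-Lee zeros \cite{yl} in a wide annulus of the fugacity. This uses a path expansion \cite{ginibre} together with a fermionic tree expansion \cite{les}, arranged so that no ultraviolet cutoff is needed. Then we identify the first Laurent coefficients of the pressure with quasiparticle Boltzmann factors. For this we adapt to charged sectors the idea of squaring Gibbs weights, introduced in the recent proof of the Haldane gap \cite{oai} and extended in Ref.~\cite{grover}. Magnetic translations fix the prefactor. The outcome is stated in Eqs.~(\ref{pressure}) and (\ref{law}).

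Consider spinless electrons on a square torus pierced by $\Phi$ flux quanta. We put $\hbar=c=e=m^\ast=1$, so that $\omega_c=B$, and take
\begin{equation}
H=\sum_i\tfrac12\,[{\bf p}_i-{\bf A}({\bf r}_i)]^2+\lambda\sum_{i<j}v({\bf r}_i-{\bf r}_j),\qquad\lambda\ge0,
\end{equation}
with $v$ periodized. We assume that $v$ is real, even and smooth, that its Fourier transform $\hat v$ is non-negative, and that $v$ and each of its derivatives decay exponentially. Examples are a Gaussian and the softened screened Coulomb potential $e^{-\kappa s}/s$ with $s=(r^2+d^2)^{1/2}$. A fixed neutralizing background would only shift the chemical potential $\mu$ and the zero of energy.

Let $p(\beta,\mu,B)$ be the pressure in the limit $\Phi\to\infty$, with $\beta=1/T$. We define
\begin{equation}
\rho=\frac{\partial p}{\partial\mu},\qquad
\sigma_H=\left(\frac{\partial\rho}{\partial B}\right)_{\mu,T}.
\label{def}
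\end{equation}
At $\lambda=0$ one has $\rho=(B/2\pi)\sum_nf_n$, with $f_n$ the Fermi factor of the $n$th LL. Equation~(\ref{def}) then reproduces Eq.~(6) of Ref.~\cite{mrr} at every temperature.

Fix $N\ge1$, a compact interval $I\subset(0,\infty)$ of fields, and $0<\eta<1/4$. Set
\[
\delta=\eta/20,\qquad a=\tfrac12-\delta,\qquad\gamma=1-5\delta .
\]
Positive constants $C,c$ may depend on $v,N,I,\eta$ and on the order of a derivative. They never depend on $T$, $\mu$, $\lambda$, $\Phi$ or $B\in I$.

We measure lengths in units of $B^{-1/2}$ and write ${\sf H}=H/B$. The torus then has side $L=(2\pi\Phi)^{1/2}$, and the one-particle Hamiltonian $h$ has levels $n+\frac12$, each of degeneracy $\Phi$. The potential becomes $u({\bf x})=B^{-1}v(B^{-1/2}{\bf x})$, with periodization $u_L$. With $\hat n$ the number operator, put
\[
\theta=\beta B,\qquad\mu=B(N+\zeta),\qquad z=e^{\theta\zeta},\qquad
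Z={\rm Tr}\,e^{-\theta[{\sf H}-(N+\zeta)\hat n]} .
\]

Our first task is to factor $Z$ into a free part and an interaction part. We shall show that for all sufficiently small $\lambda$, all $\theta\ge2$ and all complex $\zeta$ with $|{\rm Re}\,\zeta|\le a$,
\begin{equation}
Z=Z_{\rm free}\,e^{\Phi\Omega_\Phi},\qquad
|\Omega_\Phi|\le C\lambda\theta,\qquad
|\Omega_\Phi-\Omega|\le C\theta\,e^{-c\Phi^{1/8}} .
\label{factor}
\end{equation}
Here $\Omega_\Phi$ is analytic in $\zeta$ and continuous in $\lambda$, and $\Omega$ does not depend on $\Phi$.

Cut $[0,\theta]$ into $M=\lfloor\theta\rfloor$ slices of equal length $t\in[1,2)$. By the Feynman-Kac-It\^o formula \cite{simon}, the kernel of $K=e^{-t(h-N-\zeta)}$ is an integral over Brownian paths $\xi$ of duration $t$. The modulus of the weight is at most $C$ times Wiener measure. Within a slice the interaction contributes $\exp(-\sum_{i<j}U_{ij})$, where
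\[
U_{ij}=U(\xi_i,\xi_j)=\lambda\int_0^td\tau\,u_L(\xi_i(\tau)-\xi_j(\tau)).
\]
Since $\hat v\ge0$, $U$ is a covariance. For any positive semidefinite matrix $s$ with unit diagonal we therefore have
\begin{equation}
\exp\Big[-\sum_{i<j}s_{ij}U_{ij}\Big]={\mathbb E}\prod_i e^{{\rm i}\phi_i(\xi_i)+U_0},\qquad U_0=\tfrac12\lambda t\,u_L(0).
\label{hs}
\end{equation}
The $\phi_i$ are real centred Gaussian fields on path space, with ${\mathbb E}\,\phi_i(\xi)\phi_j(\xi')=s_{ij}U(\xi,\xi')$. We realize each of them as a functional of the first half of the path plus an independent functional of the second half.

Take one independent field $\phi$ for each slice $m$, and let $A_m$ be $K$ with $e^{{\rm i}\phi+U_0}$ inserted in its path integral. Cutting the path at its midpoint writes $A_m$ as a product of two Hilbert-Schmidt operators. Its trace norm thus has a non-random bound. Equation~(\ref{hs}) with $s_{ij}=1$ gives
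\[
Z={\mathbb E}\det(1+A_M\cdots A_1)={\mathbb E}\det(1-{\cal A}).
\]
Here ${\cal A}$ acts on $\ell^2({\mathbb Z}_M)\otimes L^2$. It maps slice $m$ to slice $m+1$ by $A_m$, with an extra minus sign at the last step. Let ${\cal K}={\mathbb E}{\cal A}$ be the same operator built from $K$, and let $G=(1-{\cal K})^{-1}$. Then
\begin{equation}
Z=Z_{\rm free}\,\Xi(1),\qquad\Xi(w)={\mathbb E}\det[1-wG({\cal A}-{\cal K})],
\end{equation}
and $\Xi$ is an entire function of the auxiliary variable $w$.

We need two bounds on $G$. The operator ${\cal K}$ is normal, and its eigenvalues have moduli $e^{-t(n+1/2-N-{\rm Re}\,\zeta)}$, which stay away from $1$. Hence $\|G\|\le C$. Next, ${\cal K}^M=-K^M$ gives
\[
G=1+D,\qquad D=\sum_{j=1}^M{\cal K}^j(1+K^M)^{-1}.
\]
On the $n$th LL the $j$th term has modulus at most $Ce^{-\delta j-(n-N)}$ if $n\ge N$, and at most $Ce^{-\delta(M-j)}$ if $n<N$. The planar LL projector has a kernel of modulus $|L_n(r^2/2)|e^{-r^2/4}/2\pi$ at separation $r$. Cauchy's estimate for the Laguerre generating function, on a circle of radius $\frac12$, bounds this by $2^ne^{-r^2/12}/\pi$. Summing over $n$ and over images, we obtain
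\begin{equation}
|D(m,{\bf x};m',{\bf x}')|\le Ce^{-\delta|m-m'|-c|{\bf x}-{\bf x}'|^2}.
\label{Dbound}
\end{equation}
Distances are taken on ${\mathbb Z}_M$ and on the torus. The same bound holds in the plane.

Call $\psi$ a \emph{packet} at $(m,{\bf y})$ if it is supported on slice $m$ and $|\psi({\bf x})|\le e^{-|{\bf x}-{\bf y}|}$. For packets at $(m,{\bf y})$ and $(m',{\bf y}')$ we then have
\begin{equation}
\|\psi'\|,\ \|G\psi\|\le C,\qquad
|\langle\psi'|G|\psi\rangle|\le Ce^{-\delta|m-m'|-|{\bf y}-{\bf y}'|/2}.
\label{packet}
\end{equation}

We shall twice use the forest formula \cite{bk,ar}. If ${\cal F}$ is a smooth function of variables $s_{ij}\in[0,1]$, one for each pair in $\{1,\dots,k\}$, then
\begin{equation}
{\cal F}(1,\dots,1)=\sum_{\cal T}\int_{[0,1]^{\cal T}}ds\,\Big(\prod_{e\in{\cal T}}\frac{\partial}{\partial s_e}\,{\cal F}\Big)(s^{\cal T}).
\label{forest}
\end{equation}
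The sum runs over forests. The entry $s^{\cal T}_{ij}$ is the smallest $s_e$ on the path from $i$ to $j$, or zero if there is no such path. Completed with a unit diagonal, $s^{\cal T}$ is positive semidefinite. When ${\cal F}$ factorizes over connected components, its connected part is the sum over spanning trees. There are $(k-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$, so that
\begin{equation}
\sum_{\rm trees}\ \prod_i d_i!\le8^k\,k! .
\label{cayley}
\end{equation}

The coefficient of $w^n$ in $\Xi$ involves ${\mathbb E}({\cal A}-{\cal K})^{\otimes n}$. This is a sum, over partitions of $\{1,\dots,n\}$, of tensor products of cumulants $W_k$. The first cumulant vanishes. For $k\ge2$, $W_k$ is an integral over $k$ paths in a common slice, weighted by the connected part of $\exp(-\sum_{i<j} U_{ij})$. By Eq.~(\ref{forest}) this weight is
\begin{equation}
\sum_{{\rm trees}\ {\cal T}}\int ds\prod_{e\in{\cal T}}(-U_e)\,\exp\Big[-\sum_{i<j}s^{\cal T}_{ij}U_{ij}\Big].
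\label{ursell}
\end{equation}

The key step is to write $W_k$ as a superposition of products of packets. Equation~(\ref{hs}) factorizes the exponential in Eq.~(\ref{ursell}). To factorize the $U_e$, write $u=u_1*u_2$. Here $u_1=(1+\partial_1)(1+\partial_2)u$, and $u_2$ equals $e^{-x_1-x_2}$ on the positive quadrant and zero elsewhere. After periodization both are bounded by $Ce^{-c|{\bf x}|}$, and for an edge $e=ij$,
\[
U_e=\lambda\int_0^td\tau_e\int d^2x_e\;u_1(\xi_i(\tau_e)-{\bf x}_e)\,u_2({\bf x}_e-\xi_j(\tau_e)).
\]
Now fix the slice $m$, the tree, the parameters $s_e,\tau_e,{\bf x}_e$, the Gaussian fields, and the midpoints ${\bf y}_i=\xi_i(t/2)$. Fix also the integer parts $R_i,R_i'$ of the largest distances from ${\bf y}_i$ reached by the two halves of $\xi_i$, lifted to the plane. What remains is a product of $2k$ separate integrals over half paths.

Half paths from ${\bf y}$ to ${\bf x}$ that reach a distance $R$ have Wiener density at most $Ce^{-cR^2-|{\bf x}-{\bf y}|}$. The product therefore equals $\bigotimes_i|\psi_i\rangle\langle\psi_i'|$, with packets at $(m+1,{\bf y}_i)$ and $(m,{\bf y}_i)$, times a coefficient of modulus at most
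\begin{equation}
C^k\lambda^{k-1}\prod_ie^{-c(R_i^2+R_i'^2)}\prod_{e=ij\in{\cal T}}\chi_i({\bf x}_e-{\bf y}_i)\,\chi_j({\bf x}_e-{\bf y}_j),
\end{equation}
where $\chi_i({\bf x})=\exp[-c\max(|{\bf x}|-R_i-R_i'-1,0)]$.

Integration over the ${\bf x}_e$ and over all midpoints but one gives at most $\prod_i[C(1+R_i+R_i')^2]^{d_i}$. Summation over the $R_i,R_i'$ with their Gaussian weights turns this into $\prod_iC^{d_i}d_i!$. Equation~(\ref{cayley}) then takes care of the trees. Thus, with the slice and any one midpoint held fixed, the superposition has
\begin{equation}
\mbox{total absolute weight}\ \le\ k!\,C^k\lambda^{k-1}.
\label{weight}
\end{equation}

Inserting these superpositions in the Fredholm series, we get
\[
\Xi(w)=\sum_{J\ge0}\frac1{J!}\sum_{k_1,\dots,k_J\ge2}\ \prod_{l=1}^J\frac{(-w)^{k_l}}{k_l!}\int\det\big[\langle\psi_i'|G|\psi_j\rangle\big].
\]
The integral is over the $J$ superpositions, and the determinant has size $n=\sum_lk_l$. Multiply the entries that join blocks $l$ and $l'$ by $s_{ll'}$, and apply Eq.~(\ref{forest}) again. This expresses $\ln\Xi$, as a power series in $w$, as a sum over trees on the blocks.

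Each edge extracts one entry of the determinant, which decays according to Eq.~(\ref{packet}). A block of degree $d_l$ offers at most $d_l!\binom{2k_l}{d_l}\le4^{k_l}d_l!$ choices of rows and columns. To bound the remaining minor, write $s^{\cal T}_{ll'}={\bf n}_l\cdot{\bf n}_{l'}$ with unit vectors ${\bf n}_l$. Its entries are scalar products of ${\bf n}_l\otimes\psi_i'$ with ${\bf n}_{l'}\otimes G\psi_j$, so Gram's inequality bounds it by $C^n$. Finally, integrate from the leaves to the root with Eqs.~(\ref{packet}) and (\ref{weight}), and sum over trees with Eq.~(\ref{cayley}). The root contributes $ML^2$. Writing $\ln\Xi=\Phi\sum_nc_n^\Phi w^n$, we find for small $\lambda$ that
\begin{equation}
\sum_n2^n|c_n^\Phi|\le CM\sum_{J\ge1}\Big(\sum_{k\ge2}C^k\lambda^{k-1}\Big)^J\le C\lambda\theta .
\label{cn}
\end{equation}
Since $\Xi$ is entire, the series represents it at $w=1$. This proves the first two assertions of Eq.~(\ref{factor}), with $\Omega_\Phi=\sum_nc_n^\Phi$.

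For the third assertion a cruder estimate at each order is enough. Expand the connected weights into graphs of bonds $e^{-U_{ij}}-1$, expand the determinant into permutations, and replace each $G$ by $1$ or $D$. Then $\Phi c_n^\Phi$ is a sum of at most $C^{n^2}$ connected diagrams, each with $n$ Brownian segments. The cycles of the permutation join the segments into loops, directly or through jumps $D$. By the method of images, a loop on the torus is a planar chain whose ends differ by a period. If the ends coincide, its weight is the planar one. That weight is translation invariant, because its magnetic phase is an enclosed flux. Let $c_n$ be the sum of the planar diagrams per area $2\pi$, with the same $M$.

In a given diagram, select bonds that form a spanning tree on the loops, and bound the other bonds by a constant. Define the extent of a segment as its diameter $\ell_i$, and that of a jump as its length. The extent $\ell_{ij}$ of a selected bond is the distance between the starting points of its two segments.

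Segments and jumps have Gaussian tails in their extents. So does the one segment in each loop that is constrained to close it, since $1\le t<2$. A selected bond is at most $Ce^{-c(\ell_{ij}-\ell_i-\ell_j)}$. The factors $e^{c\ell_i}$ cost at most $C^{n^2}$ on integration, and the sum over slices costs $MC^n$ by Eq.~(\ref{Dbound}). Hence configurations with some extent above $L/20n$ contribute at most $\theta C^{n^2}e^{-cL/n}$ per unit area, both on the torus and in the plane.

All other configurations have diameter below $L/4$ and lift to the plane with closed loops. There the two weights differ only through $u_L-u=O(e^{-cL})$. Therefore
\[
|c_n^\Phi-c_n|\le\theta\,C^{n^2}e^{-cL/n}.
\]
We use this for $n\le L^{1/4}$. For larger $n$ we use $|c_n^\Phi|,|c_n|\le C\theta2^{-n}$, which follows from Eq.~(\ref{cn}). This completes the proof of Eq.~(\ref{factor}).

We now draw the consequences. The ratio $Z/Z_{\rm free}$ depends on $\zeta$ only through $z$. Under $\zeta\to\zeta+2\pi{\rm i}/\theta$ the function $\Omega_\Phi$ can thus change only by a constant, and that constant vanishes because $\Omega_\Phi$ is bounded in the strip. It is real for real $\zeta$, by continuity in $\lambda$. Adding the free part, we obtain a Laurent series in the annulus $e^{-a\theta}\le|z|\le e^{a\theta}$:
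\begin{equation}
\frac{\ln Z}{\Phi}=N\ln z+\sum_{k\in{\mathbb Z}}b_k^\Phi(\theta)z^k,\qquad
|b_k^\Phi|\le C\theta e^{-a\theta|k|}.
\label{laurent}
\end{equation}
The coefficients tend to limits $b_k$, with $|b_k^\Phi-b_k|\le C\theta e^{-c\Phi^{1/8}}$ and $|b_k-b_k^{\rm free}|\le C\lambda\theta$. For the free gas,
\begin{equation}
b_0^{\rm free}=\frac{N^2\theta}2,\qquad
b_1^{\rm free}=\frac{e^{-\theta/2}}{1-e^{-\theta}},\qquad
b_{-1}^{\rm free}=b_1^{\rm free}\,(1-e^{-N\theta}).
\label{free}
\end{equation}
So far we have only bounded the thermal corrections. To evaluate them, we compare $b_0$ and $b_{\pm1}$ with canonical partition functions. We do so on a torus that is large enough to be in the thermodynamic limit, yet small enough that it seldom contains any excitation.

Let $Z_q(\theta)$ be the trace of $e^{-\theta({\sf H}-N\hat n)}$ over states with $N\Phi+q$ electrons, so that $Z=z^{N\Phi}\sum_qZ_qz^q$. The magnetic translations of all electrons by $L/\Phi$ along the two axes commute with ${\sf H}$. On $n$ electrons their commutator is the phase $e^{2\pi{\rm i}n/\Phi}$ \cite{haldane}. For $n=N\Phi\pm1$ this is a primitive $\Phi$th root of unity. Taking determinants on an eigenspace shows that its dimension is a multiple of $\Phi$. Hence each of
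\begin{equation}
S_0=Z_0,\qquad S_\pm=Z_{\pm1}/\Phi
\end{equation}
has the form $\sum_{j\ge0}e^{-\theta{\cal E}_j}$, with \emph{unit} coefficients and ${\cal E}_0\le{\cal E}_1\le\cdots$.

For such a sum define
\[
Q(\theta)=2\ln S(\theta)-\ln S(2\theta)\ge0,\qquad
Y(\theta)=\sum_{j\ge1}e^{-\theta({\cal E}_j-{\cal E}_0)} .
\]
The largest Gibbs weight is $1/(1+Y)$, and it is at least the sum $e^{-Q}$ of the squared weights. Also $Y(2\theta)\le Y(\theta)^2$ and $Q\le2\ln(1+Y)$. It follows, as in Ref.~\cite{oai}, that
\begin{equation}
Q(\theta)\le\tfrac12\quad\Longrightarrow\quad Y(\theta)\le2Q(\theta),\qquad Q(2\theta)\le8Q(\theta)^2 .
\label{square}
\end{equation}

Given a large $\theta$, choose $\Phi=\lceil\theta^{10}\rceil$ and let $\theta'\in[\theta,4\theta]$. The finite-size errors $e^{-c\theta^{5/4}}$ are then smaller than any exponential in $\theta$. Moreover $|\Phi b_k^\Phi(\theta')|\le\epsilon^{|k|}$ for $k\ne0$, where $\epsilon=C\Phi\theta e^{-a\theta'}$ is small. Exponentiate Eq.~(\ref{laurent}). Apart from the factor $z^{N\Phi}e^{\Phi b_0^\Phi}$, the coefficient of $z^0$ is $1+O(\epsilon^2)$. That of $z^{\pm1}$ is $\Phi b_{\pm1}^\Phi+O(\epsilon^3)$, because two or more nonzero integers with sum $\pm1$ have absolute values adding up to at least $3$. Thus
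\begin{equation}
\ln S_0(\theta')=\Phi b_0(\theta')+O(\theta^Ce^{-2a\theta'}),\qquad
\frac{S_\pm(\theta')}{S_0(\theta')}=b_{\pm1}(\theta')+O(\theta^Ce^{-3a\theta'}).
\label{canon}
\end{equation}
Write $g_0=b_0$ and $g_\pm=\ln b_{\pm1}$. Whenever $b_{\pm1}(\theta')\ge e^{-(1/2+\delta)\theta'}$, Eq.~(\ref{canon}) gives
\begin{equation}
\ln S_0=\Phi g_0+O(\theta^Ce^{-(1-4\delta)\theta'}),\qquad
\ln\frac{S_\pm}{S_0}=g_\pm+O(\theta^Ce^{-(1-4\delta)\theta'}).
\label{logs}
\end{equation}

We claim that there are $\theta_0$ and $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, $\theta\ge\theta_0$ and $\sigma=0,\pm$,
\begin{equation}
b_{\pm1}(\theta')\ge2e^{-(1/2+\delta)\theta'}\quad(\theta'=\theta,2\theta),\qquad
|g_\sigma(2\theta)-2g_\sigma(\theta)|\le\theta^{-21}e^{-\gamma\theta}.
\label{induct}
\end{equation}
Suppose that this holds at some large $\theta$. On the torus with $\Phi=\lceil\theta^{10}\rceil$, Eqs.~(\ref{logs}) and (\ref{square}) give in turn
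\begin{equation}
Q_\sigma(\theta)\le2\theta^{-11}e^{-\gamma\theta},\qquad
Q_\sigma(2\theta)\le32\,\theta^{-22}e^{-2\gamma\theta}.
\label{Qs}
\end{equation}
Consequently
\[
\frac{S_\pm(4\theta)}{S_0(4\theta)}=\left[\frac{S_\pm(2\theta)}{S_0(2\theta)}\right]^2e^{Q_0(2\theta)-Q_\pm(2\theta)}\ge3e^{-(1/2+\delta)4\theta}.
\]
By Eq.~(\ref{canon}), the lower bound on $b_{\pm1}$ extends to $\theta'=4\theta$. We may therefore apply Eq.~(\ref{logs}) at $2\theta$ and $4\theta$, and obtain
\[
|g_\sigma(4\theta)-2g_\sigma(2\theta)|\le65\,\theta^{-22}e^{-2\gamma\theta}\le(2\theta)^{-21}e^{-2\gamma\theta}.
\]
This is Eq.~(\ref{induct}) at $2\theta$. It involves only the infinite-volume coefficients, so the next step may be carried out on a larger torus.

The threshold $\theta_0$ for this step does not depend on $\lambda$. Enlarge it so that the free coefficients (\ref{free}) satisfy Eq.~(\ref{induct}) strictly on $[\theta_0,2\theta_0]$. Since $|b_k-b_k^{\rm free}|\le C\lambda\theta$, the interacting coefficients also satisfy it there if $\lambda_0$ is small enough. Repeated doubling proves the claim.

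By Eqs.~(\ref{square}) and (\ref{Qs}) we now have $Y_\sigma(\theta)\le e^{-\gamma\theta}$. Taking $\theta=\Phi^{1/10}$, we see that on every large torus the lowest state with $N\Phi$ electrons is unique. The lowest level with $N\Phi\pm1$ electrons is exactly $\Phi$-fold degenerate. In each of these three sectors the next level lies at least $\gamma\omega_c$ higher. The quasielectron and the quasihole thus form isolated flat bands (for lattice analogues of such isolated bands, see Ref.~\cite{yarotsky}).

Let ${\cal E}^\Phi_\sigma$ be the lowest exponent in $S_\sigma$. For $\theta'\in[\theta,2\theta]$, Eq.~(\ref{logs}) becomes
\[
g_0(\theta')=-\theta'\,{\cal E}_0^\Phi/\Phi+O(e^{-\gamma\theta}),\qquad
g_\pm(\theta')=-\theta'({\cal E}_\pm^\Phi-{\cal E}_0^\Phi)+O(e^{-\gamma\theta}).
\]
So $g_\sigma(\theta')/\theta'$ varies by only $O(e^{-\gamma\theta}/\theta)$ over $[\theta,2\theta]$. Summing over successive dyadic intervals shows that it has a limit $-\varepsilon_\sigma$, and that
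\begin{equation}
b_0=-\theta\varepsilon_0+O(e^{-\gamma\theta}),\qquad
b_{\pm1}=e^{-\theta\varepsilon_\pm}\,[1+O(e^{-\gamma\theta})].
\label{bsharp}
\end{equation}
Equations~(\ref{laurent}) and (\ref{induct}) give $|\varepsilon_\pm-\frac12|\le\delta$. The same relations identify the limits. If $E(n)$ is the ground-state energy of $H$ with $n$ electrons, then
\begin{equation}
E_\pm\equiv\pm\lim_{\Phi\to\infty}\,[E(N\Phi\pm1)-E(N\Phi)]=B(N\pm\varepsilon_\pm).
\label{Epm}
\end{equation}
The ground-state energy per unit area at filling $N$ tends to $e_0=B^2(N^2+\varepsilon_0)/2\pi$.

Let $F=\lim\Phi^{-1}\ln Z=2\pi\beta p/B$. Combining Eqs.~(\ref{laurent}) and (\ref{bsharp}), we have for real $|\zeta|\le a-\delta$
\begin{equation}
F=\theta(N\zeta-\varepsilon_0)+x_++x_-+r,\qquad
x_\pm=e^{-\theta(\varepsilon_\pm\mp\zeta)},\qquad
|r|\le Ce^{-\theta(\gamma-2|\zeta|)}.
\label{Fr}
\end{equation}

It remains to justify differentiating this, in particular with respect to $B$. At fixed $\Phi$, the variables $(\theta,\zeta,B,\lambda)$ are continuous, and $B$ enters only through $u$. Let ${\cal Z}$ stand for $Z$ at real $|\zeta|\le a$, or for one of $Z_0,Z_{\pm1}$. Then every derivative in these variables obeys
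\begin{equation}
|\partial^\alpha\ln{\cal Z}|\le(C\theta\Phi)^{C}.
\label{poly}
\end{equation}

To see this, write ${\cal Z}={\rm Tr}\,e^{-\theta{\sf K}}$, and consider the convex function
\[
\Psi(s,s')=\ln{\rm Tr}\,e^{-(\theta-s){\sf K}+s'\hat n}.
\]
The interaction is bounded below by $-\lambda u_L(0)\hat n/2$. Comparison with a free gas therefore gives $\Psi\le C\theta\Phi$ for $|s|,|s'|\le1$. A single Slater determinant gives $\Psi(0,0)\ge-C\theta\Phi^2$. By convexity, $\Psi\le\Psi(0,0)+C$ for $|s|,|s'|\le s_0\equiv1/(\theta\Phi^2)$.

On $n$ electrons, the derivatives of ${\sf K}$ in $\zeta$, $B$ and $\lambda$ have norm at most $C(1+n)^2$. For complex $\theta'$ with $|\theta'-\theta|\le s_0$, Duhamel's formula and H\"older's inequality bound a derivative of order $j$ of ${\rm Tr}_n\,e^{-\theta'{\sf K}}$ by
\[
C\,\theta^j(1+n)^{2j}\,{\rm Tr}_n\,e^{-{\rm Re}\,\theta'\,{\sf K}}.
\]
Now use $(1+n)^{2j}\le Cs_0^{-2j}e^{s_0n}$, and treat the derivatives in $\theta$ by Cauchy's estimate. This gives $|\partial^\alpha{\cal Z}|\le(C\theta\Phi)^C{\cal Z}$, and hence Eq.~(\ref{poly}).

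On a box of fixed shape, including its boundary, any smooth function satisfies the interpolation inequality \cite{nirenberg}
\begin{equation}
\|\partial^\alpha g\|_\infty\le C\,\|g\|_\infty^{1-|\alpha|/k}\,\|g\|_{C^k}^{|\alpha|/k},\qquad|\alpha|<k.
\label{interp}
\end{equation}
We apply it three times.

First, take $g$ to be the difference of $\Phi^{-1}\ln Z$ on two successive tori. By Eqs.~(\ref{factor}) and (\ref{poly}), all its derivatives are summable over $\Phi$. So $F$ is smooth, and $|\partial^\alpha F|\le C\theta^C$.

Second, consider $-\ln S_0/(\theta\Phi)$ and $-\theta^{-1}\ln(S_\pm/S_0)$ along the sequence of integer $\theta$, with $\Phi=\theta^{10}$. They converge to $\varepsilon_0$ and $\varepsilon_\pm$ exponentially fast, and their derivatives grow only polynomially. By Eq.~(\ref{interp}), they converge together with all their derivatives in $(B,\lambda)$. Thus $e_0$ and $E_\pm$ are smooth.

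Third, these two facts show that all derivatives of $r$ are $O(\theta^C)$. Apply Eq.~(\ref{interp}) to $r$ with $|\alpha|/k\le\delta$, on a box of side $1$ in $\theta$ and side $\delta$ in $\zeta$. For $|\zeta|\le\frac12-\eta$ this gives $|\partial^\alpha r|\le Ce^{-\theta(1-9\delta-2|\zeta|)}$. Returning to the variables $(\beta,\mu,B)$ costs only powers of $\theta$.

We have thus proved the following. \emph{For every $v$, $N$, $I$ and $\eta$ as above there is a $\lambda_0>0$ such that, for $0\le\lambda\le\lambda_0$ and $B\in I$, the energies $E_\pm$ of Eq.~(\ref{Epm}) exist and are smooth in $(B,\lambda)$. For $\beta\omega_c\ge\theta_0$ and $|\mu-N\omega_c|\le(\frac12-\eta)\omega_c$, the pressure is}
\begin{equation}
p=\frac{NB}{2\pi}\,\mu-e_0+\frac{BT}{2\pi}\left[e^{-(E_+-\mu)/T}+e^{-(\mu-E_-)/T}\right]+p_{\rm rem},
\label{pressure}
\end{equation}
\emph{where $p_{\rm rem}$ and each of its derivatives in $(\beta,\mu,B,\lambda)$ obey}
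\begin{equation}
|\partial^\alpha p_{\rm rem}|\le C\exp\left\{-\beta\left[(1-\eta/2)\,\omega_c-2|\mu-N\omega_c|\right]\right\}.
\label{rem}
\end{equation}

The two exponentials in Eq.~(\ref{pressure}) are $x_+$ and $x_-$. Differentiation gives
\begin{align}
\rho&=\frac B{2\pi}\,(N+x_+-x_-)+\partial_\mu p_{\rm rem},\\
\sigma_H&=\frac1{2\pi}\left[N+x_+-x_--\beta B\,(x_+\partial_BE_++x_-\partial_BE_-)\right]+\partial_B\partial_\mu p_{\rm rem}.
\end{align}
At low temperature, $\rho-NB/2\pi$ is negative at $\zeta=-2\delta$, positive at $\zeta=2\delta$, and strictly increasing in between. The filling therefore equals $N$ at a unique $\mu$. There $x_+-x_-=O(e^{-(1-14\delta)\theta})$, while $x_+x_-=e^{-\beta(E_+-E_-)}$ identically. This determines $x_\pm$. With the charge restored, \emph{the Hall conductivity at filling $N$ is}
\begin{equation}
\boxed{\ \sigma_H=\frac{e^2}{2\pi}\left[N-\frac{\cal M}{T}\,e^{-\Delta/2T}+O\!\left(e^{-(1-\eta)\omega_c/T}\right)\right]\ }
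\label{law}
\end{equation}
\emph{with}
\begin{equation}
\Delta=E_+-E_-,\qquad{\cal M}=B\,\frac{\partial}{\partial B}(E_++E_-).
\end{equation}
In the same way the compressibility at filling $N$ is
\begin{equation}
\frac{\partial\rho}{\partial\mu}=\frac B{\pi T}\,e^{-\Delta/2T}+O\!\left(e^{-(1-\eta)\omega_c/T}\right).
\label{comp}
\end{equation}
Its prefactor is independent of the interaction. Since $|\Delta/\omega_c-1|\le\eta/10$, the remainders are exponentially smaller than the activated terms.

Equation~(\ref{old}) is the case $\lambda=0$, for which $\Delta=\omega_c$ and ${\cal M}=2N\omega_c$. For the free gas, the next term in the bracket of Eq.~(\ref{law}) is $4N\beta\omega_ce^{-\beta\omega_c}$. The exponent of our remainder is therefore optimal up to $\eta$.

To see that interactions do change the law, we compute $\partial_\lambda E_\pm$ at $\lambda=0$. We may do this along the sequence of tori used above, since derivatives converge. The derivative is then the difference of the mean interaction energies in two free canonical ensembles. Excited states have total weight at most $e^{-\gamma\theta}$, and the interaction has norm $O(\Phi^2)$, so they drop out. What is left is the usual Hartree-Fock self-energy \cite{kh} of level $n_+=N$ or $n_-=N-1$. With $s=Br^2/2$ and $\sum_{n<N}L_n=L^1_{N-1}$,
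\begin{equation}
E_\pm=(N\pm\tfrac12)\,\omega_c+\frac{\lambda B}{2\pi}\int d^2r\,v({\bf r})\left[N-e^{-s}L^1_{N-1}(s)L_{n_\pm}(s)\right]+O(\lambda^2).
\end{equation}
By smoothness, this expansion may be differentiated in $B$. The identity $N(L_{N-1}-L_N)=sL^1_{N-1}$ gives
\begin{equation}
\Delta=\omega_c+\frac{\lambda B}{2\pi N}\int d^2r\,v({\bf r})\,s\,e^{-s}\,[L^1_{N-1}(s)]^2+O(\lambda^2).
\end{equation}
For any nonzero $v\ge0$ in our class and small $\lambda>0$, we thus have $\Delta>\omega_c$. Equation~(\ref{old}) then overestimates the thermal correction by a factor that diverges exponentially as $T\to0$.

The same holds for the form factor $\Pi_1$ of Ref.~\cite{mrr}, which is the response to the total rather than the external field. It is the derivative $\partial\rho/\partial B$ at fixed $\mu-\lambda\hat v(0)\rho$, so
\[
\Pi_1=\frac{\sigma_H}{1-\lambda\hat v(0)\,\partial\rho/\partial\mu}.
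\]
By Eq.~(\ref{comp}), it obeys Eq.~(\ref{law}) with the same $\Delta$ and with ${\cal M}$ replaced by ${\cal M}-\lambda\hat v(0)NB/\pi$. The one-loop value of $\Pi_1$ is therefore not exact at $T>0$.

It was also concluded in Ref.~\cite{mrr} that the Hall defect ${\cal R}=|\sigma_H(T)/\sigma_H(0)-1|$ is a universal function of $T_0/T$. Putting $T_0=\Delta/2$, we find instead that as $T\to0$
\begin{equation}
{\cal R}\sim\frac{\cal M}{2N\Delta}\cdot4\,\frac{T_0}{T}\,e^{-T_0/T}.
\end{equation}
The first factor differs from one in general. For example, take $N=1$ and $v=e^{-r^2/2d^2}$, and put $\varkappa=Bd^2$. Up to terms of order $\lambda^2$,
\begin{equation}
\Delta=\omega_c+\frac{\lambda\varkappa^2}{(1+\varkappa)^2},\qquad
\frac{\cal M}{2\Delta}=1+\frac\lambda{\omega_c}\,\frac{\varkappa^2(\varkappa^2+2\varkappa+2)}{(1+\varkappa)^3}.
\end{equation}
No redefinition of $T_0$ can absorb both changes. The defect depends on two sample-specific energies.

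Our proof covers integer filling and weak, smooth, screened interactions, and we have not estimated $\lambda_0$ numerically. It does not cover the bare Coulomb potential or fractional filling. For fractional states one expects a similar law with fractionally charged carriers, but Eq.~(\ref{factor}) would have to be replaced by a new estimate.

We close with a remark on measurement. The quantity $\sigma_H$ is the static response, in which the frequency goes to zero before the wave vector. In the opposite order, Galilean invariance gives $\rho/B$ at all temperatures \cite{kohn}. The effect should therefore be sought in equilibrium measurements, such as capacitance, rather than in dc transport. Equations~(\ref{law}) and (\ref{comp}) offer a direct test. The quantities $T(N/2\pi-\sigma_H)$ and $T\,\partial\rho/\partial\mu$ must have the same Arrhenius slope, and their ratio must tend to ${\cal M}/2B$, the rate at which the centre of the gap moves with the field.

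\begin{thebibliography}{99}

\bibitem{tknn} D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. {\bf 49}, 405 (1982).

\bibitem{streda} P. St\v{r}eda, J. Phys. C {\bf 15}, L717 (1982).

\bibitem{ch} S. Coleman and B. Hill, Phys. Lett. B {\bf 159}, 184 (1985).

\bibitem{mrr} S. S. Mandal, S. Ramaswamy, and V. Ravishankar, arXiv:cond-mat/9507125.

\bibitem{bes} J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. {\bf 35}, 5373 (1994).

\bibitem{bdfr} F. T. Brandt, A. Das, J. Frenkel, and K. Rao, arXiv:hep-th/0009031.

\bibitem{hm} M. B. Hastings and S. Michalakis, Commun. Math. Phys. {\bf 334}, 433 (2015).

\bibitem{gmp} A. Giuliani, V. Mastropietro, and M. Porta, Commun. Math. Phys. {\bf 349}, 1107 (2017).

\bibitem{butterfly} G. Marcelli, T. Miyao, D. Monaco, S. Teufel, and M. Wesle, arXiv:2606.26256.

\bibitem{drs} W. De Roeck and M. Salmhofer, arXiv:1712.00977.

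\bibitem{cnp} H. D. Cornean, G. Nenciu, and T. G. Pedersen, J. Math. Phys. {\bf 47}, 013511 (2006).

\bibitem{cgmt} H. D. Cornean, E. L. Giacomelli, D. Monaco, and M. H. Thorn, arXiv:2602.15522.

\bibitem{dmb} R. Dashen, S. Ma, and H. J. Bernstein, Phys. Rev. {\bf 187}, 345 (1969).

\bibitem{luscher} M. L\"uscher, Commun. Math. Phys. {\bf 104}, 177 (1986).

\bibitem{mol} A. H. MacDonald, H. C. A. Oji, and K. L. Liu, Phys. Rev. B {\bf 34}, 2681 (1986).

\bibitem{yl} C. N. Yang and T. D. Lee, Phys. Rev. {\bf 87}, 404 (1952).

\bibitem{ginibre} J. Ginibre, J. Math. Phys. {\bf 6}, 238 (1965).

\bibitem{les} A. Lesniewski, Commun. Math. Phys. {\bf 108}, 437 (1987); A. Abdesselam and V. Rivasseau, Lett. Math. Phys. {\bf 44}, 77 (1998).

\bibitem{oai} OpenAI, \emph{The periodic spin-one Haldane gap}, preprint (2026), github.com/openai/math.

\bibitem{grover} T. Grover, arXiv:2611.07400.

\bibitem{simon} B. Simon, \emph{Functional Integration and Quantum Physics} (Academic, New York, 1979).

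\bibitem{bk} D. C. Brydges and T. Kennedy, J. Stat. Phys. {\bf 48}, 19 (1987).

\bibitem{ar} A. Abdesselam and V. Rivasseau, arXiv:hep-th/9409094.

\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 55}, 2095 (1985).

\bibitem{yarotsky} D. A. Yarotsky, arXiv:math-ph/0411042.

\bibitem{nirenberg} L. Nirenberg, Ann. Scuola Norm. Sup. Pisa {\bf 13}, 115 (1959).

\bibitem{kh} C. Kallin and B. I. Halperin, Phys. Rev. B {\bf 30}, 5655 (1984).

\bibitem{kohn} W. Kohn, Phys. Rev. {\bf 123}, 1242 (1961).

\end{thebibliography}

\end{document}
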